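\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dO}{\partial\Omega}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\smallskip\noindent{\sc $\diamond$ Step #1.}}

\title[Uniform stability of the Steklov spectrum]{Stability of the Steklov spectrum under rough perturbations, uniformly in the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
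Each Steklov eigenvalue is known to converge along a sequence of domains which converges in measure and in perimeter and has bounded trace constants. We prove that in dimension $N\ge3$ the relative error tends to zero uniformly over the whole spectrum. In the plane this is false in general, but true for uniformly Lipschitz sequences. For a smooth limit we find the optimal rate: the error is bounded by the sum of the perimeter and volume discrepancies, raised to the power $\min\{2/(N+2),1/(N-1)\}$. The perturbed domains need not be graphs and may have any topology. The proofs rest on a comparison principle which replaces the perturbation by a quadratic form on the eigenfunctions of the limit domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $\Omega\subseteq\R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary (a \emph{Lipschitz set}, for short). The Steklov problem
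$$
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\dO
$$
has a sequence of eigenvalues, repeated according to multiplicity,
$$
0=\sigma_0(\Omega)\le\sigma_1(\Omega)\le\dots\le\sigma_k(\Omega)\le\dots\uparrow+\infty .
$$

These numbers are very sensitive to the shape of the boundary. Fine oscillations which increase the perimeter change them by a definite amount, see Bucur and Nahon~\cite{BN} and Karpukhin and Lagac\'e~\cite{KL}. When the perimeters converge, each $\sigma_k$ is continuous. Bogosel~\cite{Bo} proved this under a uniform cone condition. Bucur, Giacomini and Trebeschi~\cite{BGT} proved it for sequences which converge in measure and satisfy the trace inequality
\begin{equation}\label{e:bv}
\int_{\partial\Omega'}|v|\le K_0\int_{\Omega'}\big(|v|+|\nabla v|\big)\qquad\forall\,v\in W^{1,1}(\Omega')
\end{equation}
with a common constant. Further criteria are due to Ferrero and Lamberti~\cite{FL}.

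In their survey, Colbois, Girouard, Gordon and Sher~\cite[Remark 2.25]{CGGS} point out that the available stability results are not uniform in $k$. We determine here when uniformity holds, and at which rate. Since $\sigma_k$ grows like a multiple of $(k/\Per(\Omega))^{1/(N-1)}$, the error must be measured in relative terms. For connected $\Omega$ we therefore set
$$
\dev(\Omega',\Omega):=\sup_{k\ge1}\Big|\frac{\sigma_k(\Omega')}{\sigma_k(\Omega)}-1\Big|,
\qquad
D(\Omega',\Omega):=|\Per(\Omega')-\Per(\Omega)|+|\Omega'\triangle\Omega| .
$$

The min-max principle shows that $\dev(\Omega',\Omega)$ is small if $\Omega'$ is the image of $\Omega$ under a map whose differential is \emph{uniformly} close to the identity. Convergence of perimeters gives no such map. The limit $k\to\infty$ for a fixed domain is also understood: Weyl's law on Lipschitz domains was proved by Karpukhin, Lagac\'e and Polterovich~\cite{KLP} in the plane and by Rozenblum~\cite{Ro} in all dimensions, building on the perturbation method of Birman and Solomyak~\cite{BS}. What remains is the intermediate range, where the wavelength $1/\sigma_k$ is comparable to the size of the irregularities of $\partial\Omega'$.

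We work with the following class of perturbed sets. Throughout, $n:=N-1$.

\begin{defin}\label{d:adm}
A Lipschitz set $\Omega'\subseteq B(0,K)$ is \emph{$K$-admissible} if $\Hn(\partial\Omega'\cap B(y,r))\le Kr^n$ for every ball $B(y,r)$, and
\begin{equation}\label{e:nash}
\|v\|_{L^2(\partial\Omega')}^{2+2/n}\le K\,\|v\|_{H^1(\Omega')}^2\,\|v\|_{L^1(\partial\Omega')}^{2/n}\qquad\forall\,v\in H^1(\Omega').
\end{equation}
\end{defin}

Neither the Lipschitz constant nor the topology of $\Omega'$ is controlled. Among subsets of a fixed ball, admissibility follows from~\eqref{e:bv} if $N\ge3$, and from a uniform cone condition if $N\ge2$ (Lemma~\ref{l:adm}).

\begin{theo}[Uniform stability]\label{t:lip}
Let $\Omega$ be a connected Lipschitz set, and let $\Omega_j$ be $K$-admissible sets with $|\Omega_j\triangle\Omega|\to0$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\Per(\Omega_j)\to\Per(\Omega)$;
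\item[\rm(b)] $\dev(\Omega_j,\Omega)\to0$;
\item[\rm(c)] $\sigma_k(\Omega_j)\to\sigma_k(\Omega)$ for every $k$.
\end{enumerate}
\end{theo}

If the reference domain is smooth, the convergence has a H\"older rate.

\begin{theo}[Optimal rate]\label{t:rate}
Let $\Omega$ be a bounded connected open set with $C^\infty$ boundary. For every $K$ there are positive constants $C$ and $D_0$, depending on $\Omega$ and $K$, such that every $K$-admissible set $\Omega'$ with $D(\Omega',\Omega)\le D_0$ satisfies
$$
\dev(\Omega',\Omega)\le C\,D(\Omega',\Omega)^{\alpha},\qquad
\alpha=\min\Big\{\frac2{N+2},\frac1{N-1}\Big\}.
$$
If $\Omega$ is a ball, $\alpha$ cannot be increased, even for radial graphs of slope at most $1$.
\end{theo}

Thus $\alpha=1/2$ in the plane, $\alpha=2/5$ in $\R^3$, and $\alpha=1/(N-1)$ for $N\ge4$. For graphs we obtain the best exponent in every Sobolev norm. If $\Omega$ is smooth and $h$ is a small Lipschitz function on $\dO$, let $\Omega_h$ be the domain bounded by $\{x-h(x)\nu(x):x\in\dO\}$, where $\nu$ is the outer normal.

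\begin{theo}[Lipschitz graphs]\label{t:graph}
Let $\Omega$ be as in Theorem~\ref{t:rate}, $1<p<\infty$ and $M>0$. There are positive constants $C$ and $\eps_0$, depending on $\Omega,p,M$, such that if $\|\nabla h\|_\infty\le M$ and $\|h\|_{W^{1,p}(\dO)}\le\eps_0$, then
$$
\dev(\Omega_h,\Omega)\le C\,\|h\|_{W^{1,p}(\dO)}^{\theta},\qquad
\theta=\min\Big\{\frac{2p}{2p+N-2},\frac p{N-1}\Big\}.
$$
If $\Omega$ is a ball and $M=1$, the exponent $\theta$ cannot be increased.
\end{theo}

We add four comments.
\begin{enumerate}
\item By Theorem~\ref{t:lip}, the convergence proved in~\cite{BGT} is uniform in $k$ when $N\ge3$. When $N=2$ it is not: Proposition~\ref{p:plane} gives a sequence satisfying~\eqref{e:bv} and (a), but not (b).
\item The two exponents in each minimum correspond to eigenfunctions concentrating near a closed geodesic and near a point. They come from Sogge's spectral cluster bounds~\cite{So}. The same bounds govern the displacement of eigenvalues by an $L^p$ potential on a closed manifold, see Cuenin~\cite{Cu}.
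\item We do not use the Weyl law of~\cite{KLP,Ro}. It is recovered in the course of proving Theorem~\ref{t:lip}.
\item We claim no rate for $\dev$ when $\Omega$ is only Lipschitz. In that case the quantitative statement is Proposition~\ref{p:lip}, which allows a shift of the index.
\end{enumerate}

\subsection{Outline}
The argument has three parts.
\begin{enumerate}
\item[(i)] Outside a set of small area, $\partial\Omega'$ is a Lipschitz graph over $\dO$. We flatten this graph.
\item[(ii)] At a given level $\sigma$, we split a function on the perturbed domain into a combination of eigenfunctions of $\Omega$ and a remainder. After a few linear constraints are imposed, the remainder has positive energy. The perturbation is then dominated by a form $W$ on a spectral subspace of $\Omega$ (Proposition~\ref{p:comp}).
\item[(iii)] For Lipschitz $\Omega$ we bound the trace of $W$. For smooth $\Omega$ we dominate $W$ by a potential on $\dO$, and apply cluster and resolvent estimates.
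\end{enumerate}
Section~\ref{s:prel} collects the background, and Section~\ref{s:red} carries out (i) and (ii). Theorem~\ref{t:lip} is proved in Section~\ref{s:lip}, and the estimates of Theorems~\ref{t:rate} and~\ref{t:graph} in Section~\ref{s:smooth}. Section~\ref{s:ex} contains the examples.

\subsection{Notation}
The reference set $\Omega$ is always connected and Lipschitz. Constants $C,c>0$ may depend on $\Omega,K,p,M$, but not otherwise on $\Omega'$, and never on $\sigma$.

\noindent
$d(y)$: the distance from $y$ to $\dO$.\\
$u_j$, $e_j$: the Steklov eigenfunctions of $\Omega$ and their traces, orthonormal in $L^2(\dO)$; $\sigma_j=\sigma_j(\Omega)$.\\
$\Lambda$: the Dirichlet-to-Neumann operator of $\Omega$, so that $\Lambda e_j=\sigma_je_j$.\\
$\cN(\sigma)$, $\cN'(\sigma)$: the number of eigenvalues of $\Omega$, $\Omega'$ which are smaller than $\sigma$.\\
$\ind q$: the largest dimension of a subspace on which the form $q$ is negative definite.\\
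$\|\cdot\|_s$: the norm of $L^s(\dO)$; $\|\cdot\|_{r\to s}$: the corresponding operator norms.

\section{Preliminary results}\label{s:prel}

\begin{lem}\label{l:adm}
Let $\Omega'\subseteq B(0,K_0)$ be a Lipschitz set.
\begin{enumerate}
\item[\rm(i)] $\Omega'$ is $K$-admissible, with $K$ depending on $K_0$ and its Lipschitz character.
\item[\rm(ii)] If $N\ge3$ and~\eqref{e:bv} holds, then $\Omega'$ is $K$-admissible with $K=K(N,K_0)$.
\item[\rm(iii)] If $\Omega'$ is $K$-admissible, its orthonormal boundary eigenfunctions $e_j'$ satisfy
\begin{equation}\label{e:loc}
\sum_{\sigma_j(\Omega')\le\lambda}(e_j')^2\le C(N,K)(1+\lambda)^n\qquad\text{a.e. on }\partial\Omega'.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The growth condition is clear. In $\R^n$, splitting frequencies gives $\|f\|_{L^2}^2\le C\lambda^n\|f\|_{L^1}^2+\lambda^{-1}\|f\|_{H^{1/2}}^2$. We optimize in $\lambda$, and use charts and the trace theorem.

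(ii) The growth condition follows by inserting a cut-off function in~\eqref{e:bv}. Put $s=2(N-1)/(N-2)$ and $2^*=2N/(N-2)$. Inequality~\eqref{e:bv} for $|v|^s$, and the Sobolev inequality for $|v|^s\one_{\Omega'}\in BV(\R^N)$, give
$$
\|v\|_{L^{2^*}(\Omega')}^s+\|v\|_{L^s(\partial\Omega')}^s\le C\|v\|_{L^{2^*}(\Omega')}^{s-1}\|v\|_{H^1(\Omega')}.
$$
Hence $\|v\|_{L^s(\partial\Omega')}\le C\|v\|_{H^1(\Omega')}$, and H\"older's inequality yields~\eqref{e:nash}.

(iii) The Sobolev inequality for $v^2\one_{\Omega'}$ gives $\|v\|_{H^1(\Omega')}^2\le C(\int_{\Omega'}|\nabla v|^2+\int_{\partial\Omega'}v^2)$. So~\eqref{e:nash} is a Nash inequality for $1+\Lambda'$, where $\Lambda'$ is the Dirichlet-to-Neumann operator of $\Omega'$. The form of $\Lambda'$ is a Dirichlet form. By Nash's theorem~\cite[Section 2.4]{Da}, the kernel of $e^{-t(1+\Lambda')}$ is bounded by $Ct^{-n}$. Take $t=1/(1+\lambda)$.
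\end{proof}

In particular the $e_j$ are bounded. The $u_j$ then solve Neumann problems with bounded data, and so are continuous on $\overline\Omega$.

Next we fix collar coordinates, see for instance~\cite{HMT}. Gluing the vertical directions of finitely many charts, we get a field $X\in C_c^\infty(\R^N;\R^N)$ with $|X|\le1$ and $X\cdot\nu\le-2\kappa<0$ a.e.\ on $\dO$. Let $\varphi_t$ be its flow. For small $\tau$, the map $(x,t)\mapsto\varphi_t(x)$ is bi-Lipschitz from $\dO\times\,]-\tau,\tau[$ onto a neighborhood $\cC$ of $\dO$. Positive values of $t$ correspond to $\Omega$, and $d(\varphi_t(x))$ is comparable to $|t|$. We write $\pi(\varphi_t(x))=x$. If $\Omega$ is smooth, we take for $X$ the inner unit normal field in $\cC$, and $\kappa=1/2$.

For any Lipschitz set $\Omega'$ with outer normal $\nu'$ and any Borel function $F\ge0$, the area formula in coordinates that straighten $X$ gives
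\begin{equation}\label{e:area}
c\int_{\partial\Omega'\cap\cC}F\,|X\cdot\nu'|\le\int_{\dO}\ \sum_{y\in\partial\Omega'\cap\pi^{-1}(x)}F(y)\,dx\le C\int_{\partial\Omega'\cap\cC}F\,|X\cdot\nu'| .
\end{equation}

For a function $F$ on $\Omega$ or on $\Omega\cup\cC$, let $F^*(x)=\sup\{|F(y)|:|y-x|\le2d(y)\}$, $x\in\dO$. Enlarging the aperture changes the $L^s$ norms of $F^*$ by a bounded factor. We recall Carleson's lemma~\cite[Chapter II]{St}: if a measure $\omega$ on $\Omega\cup\cC$ satisfies $\omega(B(x,r))\le Cr^n$ for all $x\in\dO$ and $r>0$, then
\begin{equation}\label{e:carl}
\|F\|_{L^s(\omega)}\le C\|F^*\|_s .
\end{equation}
We also need the $L^s$ theory of the Dirichlet and Neumann problems, due to Dahlberg, Jerison and Kenig.

\begin{prop}[{\cite{Dah,JK,DK}, see also \cite{Ke,Mi}}]\label{p:DK}
There is $s=s(\Omega)>2$ with the following property. Let $u\in H^1(\Omega)$ be harmonic with trace $f$, and assume $f,\Lambda f\in L^s(\dO)$. Then $\nabla u$ has nontangential limits a.e., their normal component is $\Lambda f$, and
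$$
\|u^*\|_s\le C\|f\|_s,\qquad\|(\nabla u)^*\|_s\le C\|\Lambda f\|_s .
$$
\end{prop}

Three elementary facts will be used to count eigenvalues. First, if $q_1\le q_2$ on a subspace of codimension at most $J$, then $\ind q_2\le\ind q_1+J$. Second, a nonnegative matrix $T$ satisfies $T\le t$ on a subspace of codimension at most $t^{-p}\tr T^p$. Third, if $\eta\le1/2$ and
\begin{equation}\label{e:goal}
\cN((1-\eta)\sigma)\le\cN'(\sigma)\le\cN((1+\eta)\sigma)\qquad\forall\,\sigma\ge\sigma_1/2,
\end{equation}
then $\sigma_k/(1+\eta)\le\sigma_k(\Omega')\le\sigma_k/(1-\eta)$ for all $k\ge1$, so that $\dev(\Omega',\Omega)\le2\eta$. From now on we always assume $\sigma\ge\sigma_1/2$.

\section{Reduction to a form on the reference eigenfunctions}\label{s:red}

\subsection{Geometric framework}
The next lemma is a version of the classical Lipschitz approximation of boundaries. We use the slicing and maximal function method of De Lellis and Spadaro~\cite{DS}, which needs no density bounds. Given a Lipschitz set $\Omega'$, put
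$$
\Sigma:=\partial\Omega'\setminus\{y\in\partial\Omega'\cap\cC:\ X\cdot\nu'\le-\kappa\},\qquad b_0:=\Hn(\Sigma)+|\Omega'\triangle\Omega| .
$$

\begin{lem}\label{l:graph}
There are a Borel set $G\subseteq\dO$ and a $C$-Lipschitz function $h:\dO\to[-\tau/8,\tau/8]$ such that, with $\Gamma:=\{\varphi_{h(x)}(x):x\in G\}$:
\begin{enumerate}
\item[\rm(i)] for $x\in G$ and $|t|<\tau$, we have $\varphi_t(x)\in\Omega'$ if and only if $t>h(x)$;
\item[\rm(ii)] $\Hn(\dO\setminus G)+\Hn(\partial\Omega'\setminus\Gamma)+\|h\|_1\le Cb_0$;
\item[\rm(iii)] $\|\nabla h\|_2^2\le C\big(|\Per(\Omega')-\Per(\Omega)|+b_0+|\int_{\dO}X\cdot\nabla h|\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
\step1 By~\eqref{e:area}, for a.e.\ $x$ the arc $\pi^{-1}(x)$ meets $\partial\Omega'$ finitely many times, always transversally. We discard the other $x$. Let $m(x)$ be the number of points at which the arc leaves $\Omega'$. These points lie in $\Sigma$, so $\|m\|_1\le Cb_0$. The arc enters $\Omega'$ at most $1+m(x)$ times. Hence, by~\eqref{e:area} again, for every Borel set $Z\subseteq\dO$,
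\begin{equation}\label{e:push}
\Hn(\partial\Omega'\cap\pi^{-1}(Z))\le C\Hn(Z)+\mu(Z),
\end{equation}
where the measure $\mu(Z):=C\int_Zm+\Hn(\Sigma\cap\pi^{-1}(Z))$ has mass at most $Cb_0$.

\step2 Let $H(x):=\int_{-\tau}^\tau(\one_\Omega-\one_{\Omega'})(\varphi_t(x))\,dt$. Then $\|H\|_1\le Cb_0$, and by~\eqref{e:push} the function $H$ belongs to $BV(\dO)$, with $|DH|\le C(\Hn+\mu)$. If $m(x)=0$, the arc lies in $\Omega'$ exactly for $t>H(x)$.

Let $G$ be the set of Lebesgue points of $H$ at which $m=0$, $|H|\le\tau/8$, and the maximal function of $\mu$ is at most $1$. The weak type maximal inequality gives $\Hn(\dO\setminus G)\le Cb_0$. The maximal function of $|DH|$ is bounded on $G$, so $H|_G$ is $C$-Lipschitz~\cite[Theorem 5.34]{AFP}. Let $h$ be a Lipschitz extension of $H|_G$, truncated at $\pm\tau/8$. Then (i) holds. Since $\partial\Omega'\setminus\Gamma\subseteq\Sigma\cup\pi^{-1}(\dO\setminus G)$, (ii) follows from~\eqref{e:push}.

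\step3 The differential of $x\mapsto\varphi_{h(x)}(x)$ sends a tangent vector $\xi$ to $D\varphi_{h(x)}(x)\big(\xi+(\nabla h\cdot\xi)X(x)\big)$. Its Jacobian is therefore
\begin{equation}\label{e:jac}
(1+O(|h|))\sqrt{(1+X\cdot\nabla h)^2+(X\cdot\nu)^2|\nabla h|^2}\ \ge\ 1+X\cdot\nabla h+c|\nabla h|^2-C|h| ,
\end{equation}
because $\nabla h$ is bounded. By (ii), the integral of the Jacobian over $\dO$ is at most $\Hn(\Gamma)+Cb_0\le\Per(\Omega')+Cb_0$. This gives (iii).
\end{proof}

We now flatten the graph of $h$. For small $\rho>0$, let $h_\rho(x)$ be the mean of $h$ on $\dO$ with weight $(1-|x-\cdot|/\rho)_+$, and let $h_0=h$. By Poincar\'e's inequality, $|\nabla_{x,\rho}h_\rho(x)|$ is at most $C$ times the mean of $|\nabla h|$ on $\dO\cap B(x,C\rho)$. Put
$$
\vartheta(t):=(1-2|t|/\tau)_+,\qquad\Theta(x,t):=\vartheta(t)\,h_{a|t|}(x),\qquad\Phi(\varphi_t(x)):=\varphi_{t+\Theta(x,t)}(x),
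$$
where the constant $a>0$ is so small that $|\partial_t\Theta|\le1/2$. Extended by the identity outside $\cC$, the map $\Phi$ is a $C$-bi-Lipschitz homeomorphism of $\R^N$, and $|D\Phi-I|\le C(|\Theta|+|\nabla\Theta|)$.

Let $U:=\Phi^{-1}(\Omega')$. By Lemma~\ref{l:graph}(i), the sets $U$ and $\Omega$ coincide on $\pi^{-1}(G)$, and $G\subseteq\partial U$. We write $S:=\partial U\setminus G$. A change of variables gives $\cN'(\sigma)=\ind Q'$, where
$$
Q'(v):=\int_UA\nabla v\cdot\nabla v-\sigma\int_{\partial U}\beta v^2,\qquad v\in H^1(U).
$$
Here $c\le A\le C$, $c\le\beta\le C$, and $A=I$ outside $\cC$. From the bound on $D\Phi-I$ and the formula for the Jacobian in~\eqref{e:jac},
\begin{equation}\label{e:coef}
\|\beta-1\|_{L^p(G)}+\operatorname*{ess\,sup}_{|t|<\tau}\|(A-I)\circ\varphi_t\|_p\le C\|h\|_{W^{1,p}} .
\end{equation}
The size of the perturbation will be measured by
$$
b:=\Hn(\dO\setminus G)+\Hn(S)+|(U\triangle\Omega)\setminus\cC|,\qquad\eps_p:=\|h\|_{W^{1,p}}+b^{1/p}.
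$$
Note that $b\le Cb_0$. In the setting of Theorem~\ref{t:graph} we skip Lemma~\ref{l:graph} and use the given $h$, which satisfies $|h|\le\tau/8$ if $\eps_0$ is small. Then $G=\dO$ and $b=0$, and $\Omega_h$ is $K$-admissible with $K=K(\Omega,M)$.

\begin{lem}\label{l:eps}
{\rm(i)} If $D(\Omega_j,\Omega)\to0$, then the corresponding $\eps_p$ tend to $0$ for every $p<\infty$.

{\rm(ii)} If $\Omega$ is smooth, then $\eps_2^2\le CD(\Omega',\Omega)$.
\end{lem}

\begin{proof}
Take $\psi\in C_c^\infty(\cC)$ with $0\le\psi\le1$ and $\psi=1$ on $\dO$.

(i) The bounded continuous function $F(y,\nu)=(2\kappa+\psi(y)X(y)\cdot\nu)_+$ vanishes a.e.\ along $\dO$, and $F\ge\kappa$ along $\Sigma$. Reshetnyak's continuity theorem~\cite[Theorem 2.39]{AFP} says that integrals of such functions over the boundary pass to the limit under convergence in measure and in perimeter. Hence $b_0\to0$. The functions $h_j$ are uniformly Lipschitz and tend to $0$ in $L^1$, so $\nabla h_j\to0$ weakly. By Lemma~\ref{l:graph}(iii) the convergence is strong in $L^2$, and hence in $L^p$.

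(ii) Here $\kappa=1/2$, and the divergence theorem gives
$$
\tfrac12\Hn(\Sigma)\le\int_{\partial\Omega'}(1+\psi X\cdot\nu')=\Per(\Omega')-\Per(\Omega)+\int(\one_{\Omega'}-\one_\Omega)\operatorname{div}(\psi X).
$$
So $b_0\le CD(\Omega',\Omega)$. Since $X\cdot\nabla h=0$ on $\dO$, Lemma~\ref{l:graph} gives the claim.
\end{proof}

\subsection{A trace estimate}
We have no controlled extension operator for $H^1(U)$. We use instead the function $z\one_U$, and pay for its jumps on $S$. Almost every arc $\pi^{-1}(x)$ meets $\partial U$ in a finite set, so
$$
\chi(x):=\lim_{t\downarrow0}\one_U(\varphi_t(x))\in\{0,1\}
$$
exists for a.e.\ $x\in\dO$. On $G$ we have $\chi=1$. We write $\cE(z):=\int_U|\nabla z|^2$.

\begin{lem}\label{l:trace}
Let $z\in H^1(\R^N)$ be continuous, and let $\Pi_\lambda$ be the projection in $L^2(\dO)$ onto the span of the $e_j$ with $\sigma_j\le\lambda$. If $\lambda\ge4/\tau$, then
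$$
\|(I-\Pi_\lambda)(\chi z)\|_2^2\le C\Big(\frac{\cE(z)}\lambda+\int_Sz^2\Big).
$$
\end{lem}

\begin{proof}
Put $r=1/\lambda$, $R=r\cE(z)+\int_Sz^2$ and $\zeta=z\one_U$. Consider an arc $\gamma\subseteq\Omega$ of length $\ell$, with endpoints $y$ and $y'$, on which $z$ is absolutely continuous. Then
\begin{equation}\label{e:arc}
|\zeta(y)-\zeta(y')|^2\le C\Big(\ell\int_{\gamma\cap U}|\nabla z|^2+\sum_{\gamma\cap S}z^2\Big).
\end{equation}
This is clear if $\gamma$ does not meet $\partial U$. Otherwise, we compare the value of $z$ at each endpoint lying in $U$ with its value at the nearest point of $\partial U$ along $\gamma$. That point belongs to $S$.

Integrating~\eqref{e:arc} over flow lines, and using the area formula on $S$, we get
\begin{equation}\label{e:vert}
\|\chi z-\zeta\circ\varphi_t\|_2^2\le CR\qquad\text{for }r<t<2r.
\end{equation}
For these $t$, the set $\varphi_t(\overline\Omega)$ is contained in $O:=\{y\in\Omega:d(y)>cr\}$. Integrating~\eqref{e:arc} over parallel segments gives
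$$
\int_O|\zeta(y+\xi)-\zeta(y)|^2dy\le CrR\qquad\text{for }|\xi|\le cr .
$$
Hence the mollification $\tilde\zeta$ of $\zeta$ at scale $cr$ satisfies $\int_O(|\tilde\zeta-\zeta|^2+r^2|\nabla\tilde\zeta|^2)\le CrR$. By Fubini's theorem and~\eqref{e:vert}, there is $t\in\,]r,2r[$ such that $F:=\tilde\zeta\circ\varphi_t\in H^1(\Omega)$ satisfies
$$
\|\chi z-F\|_2^2+r\int_\Omega|\nabla F|^2\le CR .
$$
Since $\|(I-\Pi_\lambda)F\|_2^2\le r\int_\Omega|\nabla F|^2$, the lemma follows.
\end{proof}

\subsection{The comparison principle}
Let $L\ge2$ be a constant, fixed in the proof below. Let $V$ be the span of the $u_j$ with $\sigma_j\le L\sigma$, and put $\Pi:=\Pi_{L\sigma}$. We identify $u\in V$ with its trace $f$, and give $V$ the scalar product of $L^2(\dO)$. The unperturbed form is
$$
Q(u):=\int_\Omega|\nabla u|^2-\sigma\int_{\dO}f^2=\langle(\Lambda-\sigma)f,f\rangle .
$$

Put $y^\sharp=y$ for $y\in\overline\Omega$, and $y^\sharp=\varphi_t(x)$ for $y=\varphi_{-t}(x)$, $0<t<\tau$. We extend $u\in V$ by setting $\bar u(y)=\vartheta(t)u(y^\sharp)$ at the latter points, and $\bar u=0$ outside $\Omega\cup\cC$. The function $\bar u$ is continuous and belongs to $H^1(\R^N)$. On $\Omega\cup\cC$ we define
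$$
r(y):=d(y)+\frac1\sigma,\qquad Ju(y):=\big(u(y^\sharp),\,r(y)\nabla u(y^\sharp)\big),\qquad
d\omega:=\frac{dy}{\sigma r(y)^2}+d\Hn|_{\dO\cup\partial U}.
$$
On $\dO$ the gradient is the nontangential limit. We have $|\bar u|\le|Ju|$, and $r|\nabla\bar u|\le C|Ju|$ Lebesgue-a.e. If $\Omega'$ is $K$-admissible, then $\omega$ satisfies the hypothesis of~\eqref{e:carl}, uniformly in $\sigma$.

Finally, consider the bounded weight
$$
w:=\begin{cases}|A-I|+\one_{U\triangle\Omega}&\text{outside }\dO\cup\partial U,\\ |\beta-1|&\text{on }G,\\ 1&\text{on }(\dO\setminus G)\cup S,\end{cases}
$$
and the form
$$
W(u):=\sigma\int w\,|Ju|^2\,d\omega,\qquad u\in V.
$$
Since $(U\triangle\Omega)\cap\cC\subseteq\pi^{-1}(\dO\setminus G)$, estimate~\eqref{e:coef} gives
\begin{equation}\label{e:w}
\|w\|_{L^p(\omega)}\le C\eps_p .
\end{equation}

\begin{prop}\label{p:comp}
There are constants $L$ and $C$ such that, if $\Omega'$ is $K$-admissible,
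$$
\ind(Q+CW)\le\cN'(\sigma)\le\ind(Q-CW)+C\sigma^nb ,
$$
where the indices are computed on $V$.
\end{prop}

\begin{proof}
Until $L$ is chosen in Step 4, no constant depends on it.

\step1 By the definition of $w$,
\begin{equation}\label{e:diag}
|Q'(\bar u)-Q(u)|\le CW(u)\qquad\forall\,u\in V.
\end{equation}
This proves the lower bound for $\cN'(\sigma)$.

For the upper bound we may, by density, compute $\ind Q'$ on the space of compactly supported Lipschitz functions $v$ on $\R^N$. To such a $v$ we associate linearly
$$
f:=\Pi(\chi v),\qquad u\in V\text{ with trace }f,\qquad z:=v-\bar u .
$$
On $\dO$ we have $\chi z=\chi v-\chi f$, and therefore
\begin{equation}\label{e:orth}
\Pi(\chi z)=\Pi\big((1-\chi)f\big).
\end{equation}
We abbreviate $W=W(u)$ and $\cE=\cE(z)$, and put $Y:=\|\chi z\|_2^2+\int_Sz^2$. Note that $\int_{\partial U}\beta z^2\le CY$.

\step2 We bound $Y$. Since $1-\chi$ vanishes on $G$, \eqref{e:orth} and Lemma~\ref{l:trace} give, for large $L$,
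\begin{equation}\label{e:Y1}
Y\le\frac W\sigma+\frac{C\cE}{L\sigma}+C\int_Sz^2 .
\end{equation}
Let $g$ be the projection of $z\circ\Phi^{-1}$, in $L^2(\partial\Omega')$, onto the eigenfunctions of $\Omega'$ with eigenvalue at most $L\sigma$. The squared norm of the complementary part is at most $C\cE/(L\sigma)$. By~\eqref{e:loc}, the form $g\mapsto\int_{\Phi(S)}g^2$ has trace at most $C(L\sigma)^nb$. Given $\delta>0$, we can thus impose at most $C(L\sigma)^nb/\delta$ linear conditions on $v$ which ensure
$$
\int_{\Phi(S)}g^2\le\delta\int_{\partial\Omega'}g^2\le C\delta Y .
$$
Under these conditions $\int_Sz^2\le C\delta Y+C\cE/(L\sigma)$. We fix $\delta$ so small that the term $\delta Y$ can be absorbed in~\eqref{e:Y1}, and obtain
\begin{equation}\label{e:Y2}
\sigma Y\le2W+C\cE/L .
\end{equation}

\step3 We bound the mixed term $Q'(\bar u,z)$. Put
$$
I_0:=\int_{U\cap\Omega}\nabla u\cdot\nabla z-\sigma\int_{\dO}f\chi z .
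$$
The Cauchy--Schwarz inequality gives $|Q'(\bar u,z)-I_0|\le CW^{1/2}(\cE+\sigma Y)^{1/2}$.

The function $z\one_U$ is bounded and has bounded variation in $\Omega$, with jumps of size $|z|$ on $S\cap\Omega$. We apply the Gauss--Green formula to $z\one_U\nabla u$ in $\varphi_t(\Omega)$ and let $t\downarrow0$. The passage to the limit is justified by Proposition~\ref{p:DK} and~\eqref{e:carl}. Since $u$ is harmonic, we get
$$
\Big|I_0-\int_{\dO}(\Lambda f-\sigma f)\chi z\Big|\le\int_{S\cap\Omega}|\nabla u||z|\le W^{1/2}(\sigma Y)^{1/2}.
$$
Now $\Lambda f-\sigma f$ lies in the range of $\Pi$. By~\eqref{e:orth},
$$
\Big|\int_{\dO}(\Lambda f-\sigma f)\chi z\Big|=\Big|\int_{\dO}(\Lambda f-\sigma f)(1-\chi)f\Big|\le\int_{\dO\setminus G}\big(|\nabla u||f|+\sigma f^2\big)\le CW .
$$
Together with~\eqref{e:Y2}, these bounds yield $|Q'(\bar u,z)|\le CW+CW^{1/2}\cE^{1/2}$.

\step4 By~\eqref{e:Y2}, $Q'(z)\ge(c-C/L)\cE-CW$. We fix $L$ so that $C/L\le c/2$. Expanding $Q'(\bar u+z)$, and using~\eqref{e:diag} and Step 3, we find
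$$
Q'(v)\ge Q(u)-CW(u)
$$
for all $v$ in a subspace of codimension at most $C\sigma^nb$. Intersect this subspace with one on which $Q'$ is negative definite. On the intersection the map $v\mapsto u$ is injective, and $Q-CW$ is negative definite on its image. This proves the upper bound.
\end{proof}

\section{Stability near a Lipschitz domain}\label{s:lip}

\subsection{An estimate on the counting function}

\begin{prop}\label{p:lip}
There is $p=p(\Omega)\in\,]1,\infty[$ such that, if $\Omega'$ is $K$-admissible and $\eta:=\eps_p^{1/2}\le1/2$, then
$$
\cN((1-\eta)\sigma)-C\eta\sigma^n\le\cN'(\sigma)\le\cN((1+\eta)\sigma)+C\eta\sigma^n .
$$
\end{prop}

\begin{proof}
Let $s>2$ be as in Proposition~\ref{p:DK}, and let $p$ be the exponent conjugate to $s/2$. Interior estimates bound $d\,|\nabla u|$ by the nontangential maximal function of $u$ with a wider aperture. Hence Proposition~\ref{p:DK} and~\eqref{e:carl} give
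$$
\|Ju\|_{L^s(\omega)}\le C\big(\|f\|_s+\sigma^{-1}\|\Lambda f\|_s\big)\qquad\forall\,u\in V.
$$
We apply this to $\sum_{\sigma_j\le L\sigma}\pm u_j$ and average the $s$-th powers over the signs. Khinchine's inequality, and~\eqref{e:loc} for $\Omega$, yield
$$
\Big\|\sum_{\sigma_j\le L\sigma}|Ju_j|^2\Big\|_{L^{s/2}(\omega)}\le C\Big\|\sum_{\sigma_j\le L\sigma}e_j^2\Big\|_{s/2}\le C\sigma^n .
$$
By H\"older's inequality and~\eqref{e:w}, $\tr W\le C\sigma^{n+1}\eta^2$. So $CW(u)\le\eta\sigma\|f\|_2^2$ on a subspace of $V$ of codimension at most $C\eta\sigma^n$. Since $b\le\eps_p^p\le\eta$, Proposition~\ref{p:comp} gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lip}}
Clearly (b) implies (c).

\step1 We first recover Weyl's law,
\begin{equation}\label{e:weyl}
\cN(\sigma)=c_n\Per(\Omega)\sigma^n+o(\sigma^n).
\end{equation}
It is classical for smooth domains. By the Ne\v cas--Verchota approximation~\cite[Theorem 1.12]{Ve}, there are smooth domains $\tilde\Omega_i$ of uniformly bounded Lipschitz character with $D(\tilde\Omega_i,\Omega)\to0$. We apply Proposition~\ref{p:lip} to $\tilde\Omega_i$ and divide by $\sigma^n$. Letting $\sigma\to\infty$ and then $i\to\infty$, we obtain~\eqref{e:weyl} from Lemma~\ref{l:eps}(i).

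\step2 Assume (a), and fix $\eta\in\,]0,1/2[$. By~\eqref{e:weyl}, there are $c_\eta,\lambda_\eta>0$ such that
$$
|\cN((1\pm\eta)\sigma)-\cN((1\pm\eta/2)\sigma)|\ge c_\eta\sigma^n\qquad\text{for }\sigma\ge\lambda_\eta .
$$
Let $\eta_j$ be the parameter of Proposition~\ref{p:lip} for $\Omega_j$. It tends to $0$ by Lemma~\ref{l:eps}(i). For large $j$ we therefore have $\eta_j\le\eta/2$, $C\eta_j\le c_\eta$ and $C\eta_j\lambda_\eta^n<1$. If $\sigma\ge\lambda_\eta$, the error $C\eta_j\sigma^n$ is absorbed by the last display. If $\sigma<\lambda_\eta$, it is less than $1$ and can be dropped, because counting functions take integer values. Thus~\eqref{e:goal} holds for large $j$, and (b) follows.

\step3 Assume that (a) fails. Along a subsequence, the measures $\Hn|_{\partial\Omega_j}$ converge weakly to $\Hn|_{\dO}+\mu$ with $\mu\ne0$. We have $\mu\ge0$ by lower semicontinuity of the perimeter. The growth condition shows that $\mu$ vanishes on $\Hn$-null sets.

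We claim that some nonconstant eigenfunction $u$ of $\Omega$ has a continuous extension $\bar u\in H^1(\R^N)$ with $\int\bar u^2d\mu>0$. If $\mu$ charges $\R^N\setminus\overline\Omega$, it suffices to modify $\bar u_1$ there. Otherwise, it is enough to show that the common zero set $Z\subseteq\overline\Omega$ of the $u_j$, $j\ge1$, is $\Hn$-null. A mean-zero function supported in $Z\cap\dO$ is orthogonal to every $e_j$, so $Z\cap\dO$ is null. Expanding the coordinate functions in the $u_j$, we see that $Z\cap\Omega$ contains at most one point. The claim follows.

Let $\sigma$ be the eigenvalue of $u$, and let $k$ be the first index with $\sigma_k=\sigma$. On the span of $\bar u_0,\dots,\bar u_{k-1},\bar u$, the forms $\int_{\Omega_j}|\nabla v|^2-\sigma\int_{\partial\Omega_j}v^2$ converge to $Q(v)-\sigma\int v^2d\mu$, which is negative definite. It remains so if $\sigma$ is slightly decreased. Hence $\limsup_j\sigma_k(\Omega_j)<\sigma_k$ along the subsequence, and (c) fails. \qed

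\section{Stability estimates near a smooth domain}\label{s:smooth}

In this section $\dO$ is smooth and $1<p<\infty$. We put
$$
s:=\frac{2p}{p-1},\qquad\gamma:=\max\Big\{\frac{n-1}{2p},\frac np-1\Big\},\qquad\text{so that}\quad\theta=\frac1{1+\gamma}.
$$
For $p=(n+1)/2$ these exponents are $s_*=2(n+1)/(n-1)$ and $\gamma_*=(n-1)/(n+1)$, with $s_*=\infty$ if $n=1$.

\subsection{Estimates on the Dirichlet-to-Neumann operator}
The operator $\Lambda$ is a self-adjoint pseudodifferential operator of order one. It has the same principal symbol as $P:=(-\Delta_{\dO})^{1/2}$, see~\cite{Ta}. We use the following known results.
\begin{enumerate}
\item[(A)] H\"ormander~\cite{Ho}: $\cN(\sigma)=c_n\Per(\Omega)\sigma^n+O(\sigma^{n-1})$, and $\sum_{l\le\sigma_j<l+1}e_j^2\le C(1+l)^{n-1}$ pointwise.
\item[(B)] Sogge~\cite[Theorem 5.1.1]{So}: for $T=\Lambda$ or $T=P$, $\|\one_{[l,l+1[}(T)\|_{2\to s_*}^2\le C(1+l)^{\gamma_*}$. For $n=1$ this is H\"ormander's pointwise bound.
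\item[(C)] Frank and Schimmer~\cite{FS}: $\|(P^2-(\sigma+i)^2)^{-1}\|_{s_*'\to s_*}\le C\sigma^{\gamma_*-1}$. For $n=1$ this follows from the explicit kernel on a circle.
\item[(D)] Functional calculus~\cite[Theorem 4.3.1]{So}: if $m$ ranges over a bounded set of symbols of a given order on $\R$, then $m(\Lambda)$ ranges over a bounded set of pseudodifferential operators of that order.
\end{enumerate}

We first replace $W$ by a potential on the boundary.

\begin{lem}\label{l:pot}
There is a bounded function $q\ge0$ on $\dO$, depending on $\sigma$, such that $\|q\|_p\le C\eps_p$ and $W(u)\le\sigma\int_{\dO}qf^2$ for all $u\in V$.
\end{lem}

\begin{proof}
Put $k_\rho(y):=\rho\,(\rho+|y|)^{-N}$. Fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-L,L]$, and let $\Psi:=\psi(\Lambda/\sigma)$. The maps $R_i:f\mapsto\partial_iu|_{\dO}$ are pseudodifferential operators of order one. We claim that
\begin{equation}\label{e:ker}
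\text{the kernels of $\Psi$ and $\sigma^{-1}R_i\Psi$ are bounded by }Ck_{1/\sigma}(x-x').
\end{equation}
Indeed, by (D), $\sigma(\Psi-I)$ and $R_i\Psi$ are bounded families of order one. Their kernels are thus $O(|x-x'|^{-N})$ off the diagonal. Moreover, if $f$ has spectrum in $[0,C\sigma]$, then $\|f\|_{H^m}\le C_m\sigma^m\|f\|_2$ for all $m$. Sobolev's inequality gives $\|f\|_\infty+\sigma^{-1}\|R_if\|_\infty\le C\sigma^{n/2}\|f\|_2$, so the kernels in~\eqref{e:ker} are also $O(\sigma^n)$. This proves the claim.

The Poisson kernel $\mathcal P$ of $\Omega$ satisfies $\mathcal P(y,x)+d(y)|\nabla_y\mathcal P(y,x)|\le Ck_{d(y)}(y-x)$. We apply this to $u\in V$, whose trace is $f=\Psi f$, and to the harmonic functions $\partial_iu$, whose traces are $R_i\Psi f$. Composing the kernels $k_{d(y)}$ and $k_{1/\sigma}$, we find
$$
|Ju(y)|\le C\int_{\dO}k_{r(y)}(y-x)|f(x)|\,dx
$$
for $y\in\overline\Omega$. The same bound holds on all of $\Omega\cup\cC$, because $|y-y^\sharp|\le Cd(y)$ and $d(y^\sharp)$ is comparable to $d(y)$. By the Cauchy--Schwarz inequality we may take
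$$
q(x):=C\int k_{r(y)}(y-x)\,w(y)\,d\omega(y).
$$
For $g\in L^{p'}(\dO)$, the nontangential maximal function of $y\mapsto\int k_{r(y)}(y-x)g(x)\,dx$ is bounded by $C$ times the Hardy--Littlewood maximal function of $g$. Hence~\eqref{e:carl} and~\eqref{e:w} give $|\int qg|\le C\eps_p\|g\|_{p'}$.
\end{proof}

Write $\Pi=\Pi^0+\Pi^1$, where $\Pi^0$ corresponds to the eigenvalues with $|\sigma_j-\sigma|<1$. Summing cluster bounds would give the next lemma with an extra factor $\log\sigma$. This factor would spoil the optimal rate, and (C) serves to remove it.

\begin{lem}\label{l:res}
We have $\|\Pi^0\|_{s'\to s}+\|\Pi^1(\Lambda-\sigma)^{-1}\|_{s'\to s}\le C\sigma^\gamma$.
\end{lem}

\begin{proof}
\step1 We treat $s=s_*$. By (B), for $T=\Lambda$ or $P$ and any function $m$,
\begin{equation}\label{e:mult}
\|m(T)\|_{s_*'\to s_*}\le C\sum_{l\ge0}(1+l)^{\gamma_*}\sup_{[l,l+1[}|m| .
\end{equation}
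This settles $\Pi^0$. Since $\gamma_*<1$, applying~\eqref{e:mult} to $|m|^2$ also shows that
\begin{equation}\label{e:half}
|m(\lambda)|\le\frac C{1+|\lambda-\sigma|}\quad\Longrightarrow\quad\|m(T)\|_{2\to s_*}+\|m(T)\|_{s_*'\to2}\le C\sigma^{\gamma_*/2}.
\end{equation}
Take now $m(\lambda)=2\sigma/(\lambda^2-(\sigma+i)^2)$. The resolvent identity reads
$$
m(\Lambda)=m(P)-m(P)\,\big[(\Lambda^2-P^2)(\Lambda+\sigma)^{-1}\big]\,\frac{(\Lambda+\sigma)m(\Lambda)}{2\sigma}.
$$
The operator in brackets is bounded on $L^2$, uniformly in $\sigma$, because $\Lambda^2-P^2$ has order one. The factors on either side of it satisfy~\eqref{e:half}. With (C), we get $\|m(\Lambda)\|_{s_*'\to s_*}\le C\sigma^{\gamma_*}$.

The multiplier of $\Pi^1(\Lambda-\sigma)^{-1}-m(\Lambda)$ is $O((1+|\lambda-\sigma|)^{-2}+\sigma^{-1})$ for $\lambda\le L\sigma$, and $O(\sigma\lambda^{-2})$ for $\lambda>L\sigma$. So~\eqref{e:mult} bounds this difference by $C\sigma^{\gamma_*}$ as well.

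\step2 Both operators in the statement have norm at most $1$ on $L^2$. Interpolation gives the case $s<s_*$. Both are unchanged when multiplied by $\Psi$ on the left and on the right. For $s>s_*$, \eqref{e:ker} gives $\|\Psi\|_{s_*\to s}\le C\sigma^{n(1/s_*-1/s)}$. The resulting exponent is $\gamma_*+2n(1/s_*-1/s)=n/p-1$.
\end{proof}

\subsection{Proof of the estimates in Theorems~\ref{t:rate} and~\ref{t:graph}}
We show that
\begin{equation}\label{e:main}
\dev(\Omega',\Omega)\le C\eps_p^\theta
\end{equation}
whenever $\Omega'$ is $K$-admissible and $\eps_p$ is small. For $\Omega'=\Omega_h$ this is the estimate of Theorem~\ref{t:graph}. For $p=2$ we have $\theta=2\alpha$, and Lemma~\ref{l:eps}(ii) gives the estimate of Theorem~\ref{t:rate}.

Put $\eta:=\eps_p^\theta\le1$. Since $\theta\le\min\{1,p/n\}$, we have $\eps_p\le\eta$ and $b\le\eps_p^p\le\eta^n$. By Proposition~\ref{p:comp} and Lemma~\ref{l:pot}, there is a bounded function $a\ge0$ on $\dO$, with $\|a\|_p\le C\sigma\eps_p$, such that
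\begin{equation}\label{e:sand}
\ind(\Lambda-\sigma+\Pi a\Pi)\le\cN'(\sigma)\le\ind(\Lambda-\sigma-\Pi a\Pi)+C(\sigma\eta)^n .
\end{equation}
The operators act on $V$. We distinguish two ranges of $\sigma$, by means of a small constant $c_0$.

\step1 Suppose $\sigma\eta\le c_0$. The last term in~\eqref{e:sand} is then less than $1$ and can be dropped. Put $B:=\sqrt a\,\Pi^1(\Lambda-\sigma)^{-1}\sqrt a$. By H\"older's inequality and Lemma~\ref{l:res}, the $L^2$ norms of $B$ and $\sqrt a\,\Pi^0\sqrt a$ are at most
$$
\mu:=C\sigma^{1+\gamma}\eps_p=C(\sigma\eta)^{1+\gamma}\le C\sigma\eta .
$$
We fix $c_0$ so that also $\mu\le1/2$.

For $|t|\le1$ the operator $I+tB$ is invertible. Hence so is $\Pi^1(\Lambda-\sigma+ta)\Pi^1$ on the range of $\Pi^1$, and its index does not depend on $t$. The Schur complement of this block in $\Lambda-\sigma+t\Pi a\Pi$ is
$$
\Pi^0(\Lambda-\sigma)+t\,\Pi^0\sqrt a\,(I+tB)^{-1}\sqrt a\,\Pi^0 ,
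$$
and the second term has norm at most $2\mu$. The index of a symmetric matrix is the sum of the indices of an invertible diagonal block and of its Schur complement. Therefore
$$
\cN(\sigma-2\mu)\le\cN'(\sigma)\le\cN(\sigma+2\mu).
$$

\step2 Suppose $\sigma\eta>c_0$, and let $T:=|\Lambda-\sigma|+\eta\sigma$. We use the Lieb--Thirring trace inequality~\cite{LT}, which states that $\tr(FHF)^p\le\tr(F^pH^pF^p)$ for $F,H\ge0$ and $p\ge1$. Together with (A), it gives
\begin{align*}
\tr\big(T^{-1/2}\Pi a\Pi T^{-1/2}\big)^p&\le\sum_{\sigma_j\le L\sigma}\frac{\int_{\dO}a^pe_j^2}{(|\sigma_j-\sigma|+\eta\sigma)^p}\\
&\le C(\sigma\eps_p)^p\,\sigma^{n-1}(\eta\sigma)^{1-p}\le C\eta\sigma^n .
\end{align*}
Hence $\Pi a\Pi\le T/2$ on a subspace of $V$ of codimension at most $C\eta\sigma^n$. On $V$, the operator $\Lambda-\sigma\pm T/2$ has index $\cN((1\mp\eta)\sigma)$. By~\eqref{e:sand},
$$
\cN((1-\eta)\sigma)-C\eta\sigma^n\le\cN'(\sigma)\le\cN((1+\eta)\sigma)+C\eta\sigma^n .
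$$
In this range the remainder $O(\sigma^{n-1})$ in (A) is $O(\eta\sigma^n)$. So, if $C_1$ is a large enough constant and $C_1\eta\le1/2$,
$$
\cN((1-C_1\eta)\sigma)\le\cN'(\sigma)\le\cN((1+C_1\eta)\sigma).
$$

The two steps together give~\eqref{e:goal} with $C\eta$ in place of $\eta$, and~\eqref{e:main} follows. \qed

\section{Optimality}\label{s:ex}

\subsection{The exponents}
Let $\mathbb B$ be the unit ball of $\R^N$. For a function $h$ on the unit sphere, put $\mathbb B_h:=\{rx:|x|=1,\ 0\le r<1+h(x)\}$. The optimality statements in Theorems~\ref{t:rate} and~\ref{t:graph} follow by letting $l\to\infty$ in the next proposition.

\begin{prop}
For every large integer $l$ there are functions $h_1,h_2$, of slope at most $1$, such that $\dev(\mathbb B_{h_i},\mathbb B)\ge c/l$ for $i=1,2$, and
\begin{align*}
\|h_1\|_{W^{1,p}}&\le Cl^{-n/p},&D(\mathbb B_{h_1},\mathbb B)&\le Cl^{-n},\\
\|h_2\|_{W^{1,p}}&\le Cl^{-1-(n-1)/(2p)},&D(\mathbb B_{h_2},\mathbb B)&\le Cl^{-(n+3)/2}.
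\end{align*}
\end{prop}

\begin{proof}
\step1 The Steklov eigenvalues of $\mathbb B$ are the nonnegative integers. Suppose that $h$ has a symmetry, and let $\lambda(t)$ be an eigenvalue of $\mathbb B_{th}$ with a fixed index in a fixed symmetry class. It is continuous in $t\in[0,1]$ by the min-max principle.

Assume that $\lambda(0)=m\le l$ and $\lambda(1)\le m-c$, where $0<c\le1/2$. Then $\lambda(t)=m-c$ for some $t$. This number equals $\sigma_k(\mathbb B_{th})$ for some $k\ge1$, while $\sigma_k(\mathbb B)$ is an integer. Hence $\dev(\mathbb B_{th},\mathbb B)\ge c/(2l)$. Also, $D(\mathbb B_{th},\mathbb B)\le C(\|h\|_1+\|\nabla h\|_2^2)$. It is therefore enough to lower one such eigenvalue by a fixed amount.

\step2 We construct $h_1$. Let $\phi$ be the angle to the north pole and $Z$ the cap $\{\phi\le1/(2l)\}$. Take $h=\operatorname{dist}(\phi,(2lj)^{-1}\mathbb Z)$ on $Z$ and $h=0$ elsewhere, where $j$ is a large integer. This function has the required size.

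We use the class of functions invariant under the orthogonal maps fixing the pole. In this class the eigenfunctions of $\mathbb B$ are $r^mY_m$, with eigenvalue $m$, where $Y_m$ is the normalized zonal harmonic. We test with those for which $m\le l$. As $j\to\infty$, their energy matrix on $\mathbb B_h$ tends to $E=\operatorname{diag}(0,\dots,l)$. Their boundary mass matrix tends to $I+F$, where $F_{mm'}=(\sqrt2-1)\int_ZY_mY_{m'}$ and $0\le F\le I$. So the sum of the first $l+1$ eigenvalues in the class is, up to $o(1)$, at most
$$
\tr\big(E(I+F)^{-1}\big)\le\sum_{m\le l}m-\frac12\sum_{m\le l}mF_{mm}.
$$
The function $Y_m$ is a trigonometric polynomial of degree $m$ in $\phi$. Its modulus is largest at the pole, where $Y_m^2\ge cm^{n-1}$. By Bernstein's inequality, $Y_m^2\ge cm^{n-1}$ on all of $Z$. Thus $\sum_{m\le l}mF_{mm}\ge cl$. For large $j$, one of the $l+1$ eigenvalues is therefore lowered by at least a constant $c>0$.

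\step3 We construct $h_2$. On the sphere write $x_1+ix_2=\rho e^{i\phi}$, and take $h=l^{-2}\rho^{2l}\cos(2l\phi)$. Then $|\nabla h|\le2l^{-1}\rho^{2l-1}$. The integral of $\rho^m$ over the sphere is comparable to $m^{-(n-1)/2}$, so $h$ has the required size.

We use the class of functions that change sign under the rotation $\phi\mapsto\phi+\pi/l$. Its lowest eigenvalue on $\mathbb B$ is $l$, with eigenfunction $u=\operatorname{Re}(x_1+ix_2)^l$. In polar coordinates,
$$
\int_{\mathbb B_h}|\nabla u|^2=\frac{l^2}{2l+n-1}\int_{\partial\mathbb B}\rho^{2l-2}(1+h)^{2l+n-1}=(1+O(l^{-2}))\int_{\mathbb B}|\nabla u|^2,
$$
because the term linear in $h$ has zero mean in $\phi$. On the other hand,
$$
\int_{\partial\mathbb B_h}u^2\ge\int_{\partial\mathbb B}u^2(1+h)^{2l+n}\ge\int_{\partial\mathbb B}u^2+\frac{2l+n}{4l^2}\int_{\partial\mathbb B}\rho^{4l}\ge\Big(1+\frac cl\Big)\int_{\partial\mathbb B}u^2 .
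$$
For large $l$ the Rayleigh quotient of $u$ on $\mathbb B_h$ is thus at most $l-c$, and Step 1 applies.
\end{proof}

\subsection{The planar case}
In the plane, admissibility cannot be replaced by~\eqref{e:bv}. The example is a periodically perforated disk, a geometry studied for fixed $k$ by Girouard, Henrot and Lagac\'e~\cite{GHL}.

\begin{prop}\label{p:plane}
Let $N=2$. There are smooth connected sets $\Omega_m\subseteq\mathbb B$ which satisfy~\eqref{e:bv} with a common constant, such that $D(\Omega_m,\mathbb B)\to0$ and $\inf_{k\ge1}\sigma_k(\Omega_m)/\sigma_k(\mathbb B)\to0$.
\end{prop}

\begin{proof}
Divide $[-1/2,1/2]^2$ into $m^2$ equal squares with centers $x_i$. Put $R=1/(2m)$, $\delta=(\log m)^{-1/2}$ and $\rho=\delta/m^2$. Let $\Omega_m$ be $\mathbb B$ with the closed disks of radius $\rho$ about the $x_i$ removed. Then $D(\Omega_m,\mathbb B)\le C\delta\to0$.

On the annulus $A_i=\{\rho<|x-x_i|<R\}$, integration along rays gives
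$$
\int_{\partial B(x_i,\rho)}|v|\le\int_{A_i}|\nabla v|+C\rho R^{-2}\int_{A_i}|v| .
$$
The annuli are disjoint, $\rho R^{-2}=4\delta$, and the holes stay away from $\partial\mathbb B$. So~\eqref{e:bv} holds uniformly.

The $m^2$ functions $\log_+(R/|x-x_i|)$ live on disjoint annuli, and each has Rayleigh quotient $1/(\rho\log(R/\rho))$. Hence $\sigma_{m^2-1}(\Omega_m)\le m^2/\sqrt{\log m}$ for large $m$, whereas $\sigma_{m^2-1}(\mathbb B)\ge(m^2-1)/2$.
\end{proof}

\end{document}
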